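\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}
\newcommand{\p}{\partial}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A classification of natural bi-hamiltonian systems with constant symbol.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In any dimension we find all the natural systems separable in Darboux--Nijenhuis coordinates of a Poisson tensor that is linear or quadratic in the momenta and has a regular constant symbol. No control matrix is prescribed. For the Lenard--Magri relations the classification is obtained for tensors of any order.
\end{abstract}

\section{Introduction}

Many integrable systems are known to have a second Poisson bracket, but little is known about which potentials can have one. In this paper we answer this question for a class of brackets polynomial in the momenta and for any number of degrees of freedom.

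We consider natural Hamiltonians
\begin{equation}\label{H}
H=T+V(q),\qquad T=\frac12\sum_{i,j=1}^n g_{ij}p_ip_j ,
\end{equation}
where $g$ is a constant positive-definite matrix. Let $P$ be the canonical Poisson tensor, $P'$ a Poisson tensor compatible with it, and $N=P'P^{-1}$. Following Tsiganov \cite{ts06}, we call $H$ bi-hamiltonian if on some open set it belongs to a family of $n$ independent functions $H_i$ in involution for both brackets. Then $N^*dH_i=\sum F_{ij}dH_j$, and $F$ is called the control matrix.

The idea of \cite{ts06} is to solve these equations for $P'$ and $V$ together. The classification given there is obtained by computer algebra, for $n=2$, for tensors linear or quadratic in the momenta, and for two prescribed control matrices. The need to guess $F$, and the growth of the computation with $n$ and with the order of $P'$, are named there among the defects of the method. The solutions fall into two branches. In one the leading coefficients of $P'$ are constant, and in the other they depend linearly on $q$.

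We treat the first branch, assuming that the leading part of $P'$ has distinct nonzero real eigenvalues. Two families of potentials appear, written here in Cartesian coordinates with $m\ge2$, $\kappa\ne0$ and arbitrary real coefficients. The first is the periodic Toda lattice
\begin{equation}\label{A}
V=\sum_{i=0}^m b_ie^{\kappa(q_i-q_{i+1})},\qquad q_{m+1}=q_0,
\end{equation}
on the hyperplane $\sum q_i=0$ of $\mathbb R^{m+1}$. The second is the lattice in $\mathbb R^m$ with one Inozemtsev boundary \cite{in89} and one exponential wall,
\begin{equation}\label{B}
V=\frac{\alpha_1+\alpha_2\psi}{\psi'^{\,2}}+\psi\,e^{-\kappa q_2}
+\sum_{i=2}^{m-1}b_ie^{\kappa(q_i-q_{i+1})}+\gamma e^{\kappa q_m},
\end{equation}
where $\psi=b_+e^{\kappa q_1}+b_-e^{-\kappa q_1}\not\equiv0$.

We prove that, for linear and quadratic tensors, for every $n$ and with no assumption on $F$, the bi-hamiltonian systems are exactly the orthogonal sums of these lattices and of one-dimensional systems (Theorem~\ref{t1}). For the two control matrices of \cite{ts06} we remove the bound on the order of $P'$ as well (Theorem~\ref{t2} and Remark~\ref{r1}).

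Second brackets for these lattices are known \cite{do89,fe93,da04,ts07a,ts07b}. Later work gives further examples \cite{ts10} and quasi-Nijenhuis structures for closed lattices \cite{cfmp}. What is new here, as far as we know, is the proof that there are no other systems. The related classifications of Toda type lattices start from the form of the potential \cite{kt89} or of the integrals \cite{os05}. We assume neither.

\section{Polynomial Poisson tensors and separation of variables}

All functions are real analytic over a connected domain of $\mathbb R^n$, so it is enough to work over a small box. We write
\[
\p_i=\frac{\p}{\p q_i},\quad T_i=\frac{\p T}{\p p_i},\quad D=\sum T_i\p_i,\quad
X_f=\sum\bigl(\p_{p_i}f\,\p_i-\p_if\,\p_{p_i}\bigr).
\]
For covectors $k=\sum k_ie_i$ we put $kq=\sum k_iq_i$ and $\sca{k}{k'}=\sum g_{ij}k_ik'_j$.

\subsection{Tensors with constant symbol}

Let $\omega=\sum dp_i\wedge dq_i$ and $\Omega=\omega(N\cdot,\cdot)$. Up to sign, $\Omega$ has the same entries as $P'$. Compatibility means that $\Omega$ is closed and $N$ is torsion free. Where $N$ has $n$ distinct independent real eigenvalues $\lambda_i$, there are Darboux--Nijenhuis coordinates \cite{fp03}, in which
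\[
\omega=\sum dy_i\wedge dx_i,\qquad \Omega=\sum\lambda_i(y_i)\,dy_i\wedge dx_i .
\]
The $x_i$ are found by quadratures, and $\p/\p x_i=X_{y_i}$.

If $H$ is bi-hamiltonian, then $d(N^*dH)$ vanishes on the distribution $\mathcal D$ spanned by the fields $N^aX_H$, and $\mathcal D$ is integrable \cite{bfp,fp03}. This condition is polynomial in $p$, so it holds identically. In Darboux--Nijenhuis coordinates it is the Levi-Civita system
\begin{equation}\label{LC}
H_{y_i}H_{y_j}H_{x_ix_j}-H_{y_i}H_{x_j}H_{x_iy_j}-H_{x_i}H_{y_j}H_{y_ix_j}+H_{x_i}H_{x_j}H_{y_iy_j}=0,\quad i\ne j .
\end{equation}

\begin{defi}\label{d1}
A Poisson tensor $P'$ compatible with $P$ has order $r\ge1$ and a constant symbol if
\[
\{q_i,p_j\}'=L_{ij}(p)+\dots,\qquad \{q_i,q_j\}'=A_{ij}(p)+\dots,\qquad \{p_i,p_j\}'=\dots,
\]
where $L$ and $A$ are homogeneous polynomials of degrees $r$ and $r-1$ with constant coefficients. The dots denote polynomials in $p$ with coefficients depending on $q$. Their terms have degrees $r-2,r-4,\dots$ in the first bracket, $r-3,r-5,\dots$ in the second and $r-1,r-3,\dots$ in the third. The symbol is regular if $L(p)$ has $n$ distinct nonzero real eigenvalues for some real $p$.
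\end{defi}

For $n=2$ and $r=1,2$ these are the linear and quadratic Ans\"atze of \cite{ts06} in which $\{q_1,q_2\}'$ does not depend on $q$.

\begin{exam}
The Das--Okubo tensor \cite{do89} has order one and a regular constant symbol:
\begin{equation}\label{DO}
\Omega=\sum p_i\,dp_i\wedge dq_i+\sum_{i<j}dp_i\wedge dp_j+\sum b_ie^{q_i-q_{i+1}}dq_i\wedge dq_{i+1}.
\end{equation}
\end{exam}

From now on $P'$ has a regular constant symbol. The scaling $p\to p/\sqrt t$ turns $N$ and $H$, up to constant factors, into polynomials in $t$,
\[
N_t=N_0+tN_1+\cdots,\qquad H_t=T+tV,
\]
where $N_0$ is given by $L$ and $A$. Compatibility and the condition on $\mathcal D$ hold for all $t$. We work with $N_t$ and $H_t$ and usually omit the subscript.

\begin{prop}\label{p1}
After a linear point transformation, $g_{ii}=1$ and
\[
\Omega_0=\sum\lambda_i^0\,dp_i\wedge\vartheta_i,\qquad \lambda^0_i=c_ip_i^r,\qquad
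\vartheta_i=dq_i+\sum_{j\ne i}\varphi_{ij}\,dp_j .
\]
Here $c_i\ne0$, and $\varphi_{ij}=\varphi_{ji}=-A_{ij}/(\lambda_i^0-\lambda_j^0)$ depends on $p_i,p_j$ only.
\end{prop}

\begin{proof}
The eigenvalues of $L$ satisfy $N_0^*d\lambda^0_i=\lambda_i^0d\lambda^0_i$, and $d\lambda_i^0\ne0$ by homogeneity. So they are local coordinates in the space of momenta. The forms $N_0^*dp_j=\sum L_{ij}dp_i$ are closed, because $\Omega_0$ is. Therefore $\p p_j/\p\lambda_i^0$ depends on $\lambda_i^0$ only. By homogeneity the $p_j$ are linear combinations of the $|\lambda_i^0|^{1/r}$, and suitable multiples of these can be taken as new momenta.

Each form $dp_i\wedge\vartheta_i$ is closed, since it equals $dy_i\wedge dx_i$. Hence $\p_{p_l}\varphi_{ij}=\p_{p_j}\varphi_{il}$ for distinct $i,j,l$. The two sides have no common poles and have degree $-2$, so they vanish.
\end{proof}

\subsection{The Darboux--Nijenhuis coordinates at large momenta}

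The complex hyperplanes $p_i=\zeta p_j$ on which $\lambda_i^0=\lambda_j^0$ will be called the \emph{mirrors} of the pair $i,j$. We choose
\[
y_i=p_i(\lambda_i/\lambda_i^0)^{1/r}=p_i+t\eta_i+t^2\xi_i+\cdots .
\]
The coefficients are rational and homogeneous in $p$, of degree $-1$ for $\eta_i$ and $-3$ for $\xi_i$. Their poles lie on $p_i=0$ and on the mirrors of pairs containing $i$. The Taylor coefficients of the spectral projectors $\Pi_i$ of $N$ have poles on mirrors only. Near a generic real point the $x_i$ can be chosen analytic in $t$. At $t=0$ we have $\p/\p x_j=\p_j$, and $\p/\p y_j$ differs by a multiple of $\p_j$ from
\[
\Pi_j\p_{p_j}=\p_{p_j}-\sum_{l\ne j}\varphi_{lj}\p_l .
\]

\begin{prop}\label{p2}
Suppose that $y_i$ has a pole on the mirror $p_i=\zeta p_j$, and take the lowest order in $t$ at which it occurs. This pole is simple, and its residue is a function of $p$ multiplied by
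\[
e^{kq},\qquad k=\kappa(e_i-\zeta^{-1}e_j),
\]
where $\zeta/\kappa\ne0$ is the value of $(p_i-\zeta p_j)\varphi_{ij}$ on the mirror. If $\zeta=1$ and the residue does not depend on $p$, then $\varphi_{il}=\varphi_{jl}$ on the mirror for all $l\ne i,j$.
\end{prop}

\begin{proof}
A complex rescaling of $p_j,q_j$ makes $\zeta=1$. Put
\[
\mu=p_i-p_j,\qquad s=y_i+y_j,\qquad \rho=(y_i-y_j)^2 .
\]
Near a generic point of the mirror, $y_i$ and $y_j$ are the values of one analytic function $\chi$ at the two colliding eigenvalues. Extend $\chi$ by zero near the other eigenvalues. Then $s$, $\rho$ and the operator $M=\chi(N^*)-s/2$ are analytic in $q,p,t$, and $M\,d\rho=\rho\,ds$.

Let the pole first occur at order $t^a$, and let $\mu_t$ be the sum of the terms of $y_i-y_j$ of lower order. Then $\rho=\mu_t^2+t^aR+O(t^{a+1})$ with $R$ regular, and the polar part in question is that of $R/4\mu$. At the points where $\mu_t=0$, the order $t^a$ of our identity gives
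\[
M_0\,dR=R\,(dp_i+dp_j)\qquad\text{for }\mu=0 .
\]
The eigenvalues of $M_0$ are $m_i=-m_j=\mu/2$ and $m_l=-(p_i+p_j)/2$ for $l\ne i,j$. For every $l$,
\[
M_0dp_l=m_ldp_l,\qquad M_0dq_l=m_ldq_l+\sum_{h\neq l}(m_l-m_h)\varphi_{lh}dp_h .
\]
Comparing components, we get on the mirror, for $l\ne i,j$,
\[
\p_lR=0,\qquad \mu\varphi_{ij}\,\p_iR=R=-\mu\varphi_{ij}\,\p_jR,\qquad
\p_{p_l}R=\varphi_{il}\p_iR+\varphi_{jl}\p_jR .
\]
All the assertions follow.
\end{proof}

Different mirrors of a pair have different exponents $k$. We shall use the following consequence twice.

\medskip\noindent
$(*)$ \emph{Let a function be rational in $p$ and homogeneous of degree $-a<0$. Suppose that its poles are simple, lie on the mirrors of one pair $i,j$, and have residues as in Proposition~\ref{p2}. Then it is zero if $a>1$, and is a sum of terms $\mathrm{const}\cdot e^{kq}/(p_i-\zeta p_j)$ if $a=1$.}
\medskip

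Indeed, expand it in partial fractions in $p_i$. The exponentials are linearly independent, so the numerators have no poles. They are thus polynomials of degree $1-a$.

The $y_i$ are in involution, so $\p_j\eta_i=\p_i\eta_j$. For $i\ne j$ this function has poles only on the mirrors of the pair $i,j$, and $(*)$ applies. We call a mirror on which $\eta_i$ has a pole an \emph{edge} joining the vertices $i$ and $j$. An edge carries an exponential $E=be^{kq}$ with a constant $b\ne0$, and it contributes
\begin{equation}\label{eta}
\frac{E}{p_i-\zeta p_j}\ \text{ to }\eta_i,\qquad -\frac{\zeta^{-1}E}{p_i-\zeta p_j}\ \text{ to }\eta_j .
\end{equation}
The remaining part of $\eta_i$ is a function $u_i(q_i,p)$ whose only pole is $p_i=0$.

\subsection{Chains}

Now let $H$ satisfy (\ref{LC}). We have
\begin{equation}\label{f}
H_{x_i}=tf_i+t^2\Bigl(\sum_l\p_lV\,\p_{p_l}\eta_i-D\xi_i\Bigr)+\cdots,\qquad f_i=\p_iV-D\eta_i .
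\end{equation}

\begin{prop}\label{p3}
For every edge, $\zeta=\pm1$ and $g_{il}=\zeta g_{jl}$ for $l\ne i,j$. Moreover,
\begin{equation}\label{V}
V=\sum_{\text{edges}}(1-\zeta g_{ij})E+\sum_i v_i(q_i),\qquad f_i=v_i'-T_i\,\p_iu_i .
\end{equation}
Take a connected component of the graph of edges with $m\ge2$ vertices. After renumbering and changing signs of the coordinates, it has edges with the exponents $\kappa(e_i-e_{i+1})$, $1\le i<m$. For $i<j\le m$ the entry $g_{ij}=\sigma$ does not depend on $i,j$, and
\begin{equation}\label{phi}
\varphi_{ij}=\frac{\kappa^{-1}}{p_i-p_j}+\frac{\theta}{p_i+p_j}+(\text{fractions with non-real poles}),\qquad \theta\kappa\ge0 .
\end{equation}
There is at most one further edge. Its exponent is $\kappa'(e_1+e_2)$ with $\kappa'=-1/\theta$, and $\kappa'=-\kappa$ if $m\ge3$.
\end{prop}

We call such a component a \emph{chain}, and the further edge its \emph{extra edge}.

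\begin{proof}
The order $t$ of (\ref{LC}) is $\p_jf_i=0$, that is, $\p_i\p_jV=D\p_j\eta_i$. The left side does not depend on $p$. Hence for every edge $T_i-\zeta^{-1}T_j$ is a constant multiple of $p_i-\zeta p_j$. Since $g_{ii}=g_{jj}=1$, this gives $\zeta^2=1$, $g_{il}=\zeta g_{jl}$ and (\ref{V}).

Take edges joining $j$ to two different vertices $i,l$, and choose signs so that both have $\zeta=1$. By Proposition~\ref{p2}, $\varphi_{ij}$, $\varphi_{il}$ and $\varphi_{jl}$ are the same function of their two arguments, taken in the order of the indices. So the exponents are $\kappa(e_i-e_j)$ and $\kappa(e_j-e_l)$ with the same $\kappa$. Thus \emph{edges from $j$ to different vertices have opposite components $k_j$}. In particular, a vertex has at most two neighbours.

Number the component along a path through all its vertices and make $\zeta=1$ along this path. Then all $g_{ij}$ with $i<j$ are equal, and all $\varphi_{ij}$ with $i<j$ are the same function. This gives (\ref{phi}); the substitution $q_i\to-q_{m+1-i}$ changes the sign of $\theta$ if necessary.

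An edge between $i<j$ has the exponent $\kappa(e_i-e_j)$ or $-(e_i+e_j)/\theta$. If $j>i+1$, the rule of opposite components requires $k_i=-\kappa$ and $k_j=\kappa$, which fits neither. For a second edge between $i$ and $i+1$, the rule requires $\theta\kappa=-1$ if $i>1$, which is excluded, and $\theta\kappa=1$ if $i+1<m$.
\end{proof}

In both cases studied below we shall find that $u_i=U_i(q_i)/p_i$. Then, by (\ref{eta}),
\[
W=\sum p_l\eta_l=\sum E+\sum U_l,\qquad
W_4=\sum p_l^3\eta_l=\sum E\,(p_i^2+\zeta p_ip_j+p_j^2)+\sum U_lp_l^2 .
\]
Define $J_l(q)$ by $\sum\p_lW\,\p_{p_l}W_4=\sum p_lJ_l$. Explicitly,
\[
J_j=2\,\p_jW\Bigl(U_j+\sum E\Bigr)+\sum\zeta E\,\p_lW ,
\]
where the sums run over the edges joining $j$ to its neighbours $l$. Suppose that $\p_iJ_j=\p_jJ_i$ for two adjacent vertices. In this equation a third coordinate enters only through non-constant exponential factors, so such terms separate from the others. The terms quadratic in the edges between $i$ and $j$ cancel. What remains is a functional equation of the kind met in \cite{in89,os05}:
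\begin{equation}\label{W}
\sum_{\text{edges between } i,j}\zeta E\,\bigl[(\p_i+k_i)(\p_i+2k_i)U_i-(\p_j+k_j)(\p_j+2k_j)U_j\bigr]=0 .
\end{equation}

Suppose that the extra edge is absent or has $\kappa'=-\kappa$. The sum of the $E$ between the vertices $1,2$ is then $\psi e^{-\kappa q_2}$, with $\psi$ as in (\ref{B}), and (\ref{W}) reads
\[
(\psi'U_1'+2\psi''U_1)'=\psi'\,(\p_2-\kappa)(\p_2-2\kappa)U_2 .
\]
The variables separate, and two integrations give
\begin{equation}\label{U}
U_1=\frac{\alpha_1+\alpha_2\psi}{\psi'^{\,2}}+\mathrm{const},\qquad
U_2\in\mathrm{span}\,(1,e^{\kappa q_2},e^{2\kappa q_2}).
\end{equation}

\subsection{Resonances}

The Killing tensors of a flat metric are polynomial. So a function that is annihilated by a power of $D$, and is rational in $p$ with a denominator independent of $q$, is a polynomial in $q$. With this fact we can adapt the perturbation argument of Kozlov and Treshchev \cite{kt89} to the distribution $\mathcal D$.

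\begin{prop}\label{p4}
Fix a group of coordinates. Let $V=\sum_{k\in S}V_ke^{kq}$, where $S\ni0$ is a finite set of exponents involving only these coordinates, $V_0$ is polynomial in them, and the other $V_k$ are nonzero constants. Let $k,k'\in S$ be linearly independent, with $\sca{k'}{k'}\ne0$. Assume that for each $a\ge1$ the covector $k+ak'$ is a sum of $a+1$ elements of $S$ in only one way. Put $\nu=2\sca{k}{k'}/\sca{k'}{k'}$.

If $\nu\ne0,-1,\dots,1-a$, then the hyperplane $\sca{k+ak'}{p}=0$ is a mirror or one of the hyperplanes $T_i=0$. In particular, $-\nu$ is a non-negative integer.
\end{prop}

\begin{proof}
The distribution $\mathcal D$ is spanned by the fields $\Pi_iX_H=T_i\p_i+O(t)$. It is therefore given by $dp=K\,dq$, where the coefficients of $K=tK_1+t^2K_2+\cdots$ have poles only on the mirrors and on $T_i=0$. Its invariance under the flow is the Riccati equation $X_HK+KgK+tV''=0$, or
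\[
DK_1=-V'',\qquad DK_a=\sum_l\p_lV\,\p_{p_l}K_{a-1}-\sum_{0<b<a}K_b\,g\,K_{a-b}.
\]
By induction, $K_a$ is a sum of exponentials with polynomial coefficients in the chosen coordinates, and each exponent is a sum of $a$ elements of $S$. The operator $D$ is injective on the terms with a nonzero exponent. So, by the uniqueness assumption, the terms $t^ae^{ak'q}$ and $t^{a+1}e^{(k+ak')q}$ of $K$ are the same as for the potential $V_ke^{kq}+V_{k'}e^{k'q}$.

For this potential, take the formal complete integral of the Hamilton--Jacobi equation with the parameters $\alpha$ and the energy $T(\alpha)$. Then $K=\p p/\p q$, with $\alpha$ expressed through $p$ and $q$. Put $u=\sca{k'}{\alpha}$. To first order in $V_k$,
\[
p=\alpha+\frac{2us\,k'}{\sca{k'}{k'}}+tV_k\,\p_q\bigl(e^{kq}w(s)\bigr),\qquad
\frac{2u^2s(1+s)}{\sca{k'}{k'}}=-tV_{k'}e^{k'q},
\]
where $us(1+s)w'+(\sca{k}{\alpha}+\nu us)w=-1$. The coefficients of $w=\sum w_as^a$ satisfy
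\[
\sca{k}{\alpha}w_0=-1,\qquad \sca{k+ak'}{\alpha}\,w_a=-u(\nu+a-1)\,w_{a-1}.
\]
Under the condition on $\nu$, the coefficient $w_a$ has a pole on $\sca{k+ak'}{\alpha}=0$. The other contributions to the term $t^{a+1}e^{(k+ak')q}$ of $K$ come from $s$ and $w_0,\dots,w_{a-1}$, and are regular there. So $K_{a+1}$ has this pole. The last assertion holds because only finitely many hyperplanes are allowed.
\end{proof}

\section{Bi-hamiltonian systems in Euclidean space}

We say that $V$ is an \emph{orthogonal sum} of some potentials if the configuration space is an orthogonal sum of subspaces and $V$ is, up to a constant, the sum of these potentials, one on each subspace.

\begin{thr}\label{t1}
A natural Hamiltonian is bi-hamiltonian with respect to a tensor of order $r\le2$ with regular constant symbol if and only if $V$ is an orthogonal sum of arbitrary one-dimensional potentials and of potentials (\ref{A}) and (\ref{B}).
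\end{thr}

\begin{thr}\label{t2}
A natural Hamiltonian satisfies the Lenard--Magri condition $d(N^*dH)=0$ for a tensor of some order $r$ with regular constant symbol if and only if $V$ is an orthogonal sum of arbitrary one-dimensional potentials and of potentials (\ref{B}) with $\gamma=0$. One can always take $r=2$.
\end{thr}

In this section we prove necessity. The tensors are constructed in the Appendix.

\begin{rem}\label{r1}
The other control matrix used in \cite{ts06} is that of the uniform St\"ackel systems. For it $d(N^*dH)=\sum d\lambda_i\wedge dH$. At $t=0$ this reads
\[
(\lambda_j^0-\lambda_i^0)\,g_{ij}=rc_ip_i^{r-1}T_j-rc_jp_j^{r-1}T_i .
\]
For $r\ge3$ the monomial $p_i^{r-1}p_j$ cannot cancel. So for $n\ge2$ Theorem~\ref{t1} covers this control matrix in every order.
\end{rem}

\subsection{Linear and quadratic tensors: one chain}

If $r=1$ we replace $N$ by $N^2$, so let $r=2$. Since $\lambda_i=c_iy_i^2$ is regular on $p_i=0$, we have $u_i=U_i(q_i)/p_i$. For $j\ne i$ the field $\Pi_j\p_{p_j}$ is regular on $p_i=0$ and annihilates $y_i$. At order $t$ this shows that $\varphi_{ij}U_i'/p_i$ is regular there. Thus
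\begin{equation}\label{odd}
U_i'\ne0\quad\Longrightarrow\quad \varphi_{ij}=\frac{\mathrm{const}\cdot p_i}{\lambda_i^0-\lambda_j^0}\quad\text{for all }j\ne i .
\end{equation}

The traces $\frac12\sum c_ly_l^2$ and $\frac14\sum c_l^2y_l^4$ are polynomials in $p$. So the first is linear in $t$, and the coefficient $Z$ of $t^2$ in the second depends on $q$ only. Their involution at order $t^2$ gives $\p_lZ=c_l^2J_l$. The $c_l$ are equal along a chain, so (\ref{W}) holds.

For $i\ne j$ write $H_{x_ix_j}=t^2G_{ij}+\cdots$. By (\ref{f}),
\begin{equation}\label{G}
G_{ij}=\p_i\Bigl(\sum_l\p_lV\,\p_{p_l}\eta_j-D\xi_j\Bigr)+X_{\eta_i}f_j .
\end{equation}
Since $f_i=v_i'-T_iU_i'/p_i$, the order $t^2$ of (\ref{LC}) is
\begin{equation}\label{LC2}
T_iT_j\Bigl(G_{ij}-g_{ij}\frac{U_i'U_j'}{p_ip_j}\Bigr)=-\varphi_{ij}\bigl(T_if_i'f_j+T_jf_if_j'\bigr)-g_{ij}v_i'v_j',
\end{equation}
where $f_i'=\p_if_i$. We claim that on the mirror of every edge
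\begin{equation}\label{M}
(\p_i+k_i)f_i+(\p_j+k_j)f_j=0 .
\end{equation}
Indeed, make $\zeta=1$ and use the notation of the proof of Proposition~\ref{p2}. We have
\[
16\rho\,H_{x_ix_j}=4\rho\,X_s^2H-X_\rho^2H,
\]
with $\rho=\mu^2+tR+\cdots$ and $X_\rho H=2t\mu(f_i-f_j)+\cdots$. On the mirror $X_R\mu=-2\kappa R$, so the order $t^2$ gives
\[
16\mu^2G_{ij}\big|_{\mu=0}=4R\,\bigl(f_i'+f_j'+\kappa(f_i-f_j)\bigr).
\]
By (\ref{LC2}) the pole of $G_{ij}$ is at most simple, and (\ref{M}) follows.

\begin{prop}\label{p5}
Up to additive constants, one of the following holds for every chain.
\begin{itemize}
\item[(a)] The covectors $e_1,\dots,e_m$ are orthogonal to all other $e_l$. The potential of the chain is (\ref{B}), with $\sigma=0$, or a sum of two exponentials with orthogonal exponents.
\item[(b)] There is no extra edge, $\sigma=1/2$ and $\sum v_i=\alpha e^{-\kappa q_1}+\gamma e^{\kappa q_m}\ne0$.
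\item[(c)] There is no extra edge and $\sum v_i=\varepsilon(q_1+\dots+q_m)$.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{phi}) and (\ref{odd}), $U_2,\dots,U_m$ are constant, and $U_1$ is constant unless $\theta\kappa=1$. If $U_1$ is not constant, it is given by (\ref{U}).

\emph{The functions $v_i$.} Separating the variables in (\ref{M}) along the path, we find a constant $\varepsilon$ such that
\[
v_i=\varepsilon q_i\ \ (1<i<m),\qquad v_m=\varepsilon q_m+\gamma e^{\kappa q_m},\qquad
(\p_1+\kappa)f_1\big|_{p_1=p_2}=\kappa\varepsilon .
\]
If there is no extra edge, it follows that
\[
v_1=\varepsilon q_1+\alpha e^{-\kappa q_1}+\beta e^{-2\kappa q_1}.
\]
If moreover $\beta\ne0$, then $T_1/p_1$ is constant on $p_1=p_2$, so $g_{1l}=0$ for $l\ne1,2$.

If there is an extra edge, then $g_{1l}=g_{2l}=0$ for $l\ne1,2$ by Proposition~\ref{p3}. Suppose that $\kappa'\ne-\kappa$. Then $m=2$ and $U_1$ is constant. The two equations (\ref{M}) show that $v_1'$ and $v_2'$ are constants which are both equal and opposite. They vanish, and we have (a).

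For $\kappa'=-\kappa$ the same equations give
\[
v_1'-(1\pm\sigma)U_1'=\pm\varepsilon+\alpha_\pm e^{\mp\kappa q_1}.
\]
Subtract them and note that $U_1'$ tends to zero as $q_1\to\pm\infty$. We get $\varepsilon=\alpha_\pm=0$, $\sigma U_1'=0$ and $v_1'=U_1'$. If $\sigma=0$, this is (\ref{B}).

\emph{The metric.} In the remaining cases Proposition~\ref{p4} applies to the coordinates of the chain. Let $\gamma\ne0$, and take $k=\kappa(e_{m-1}-e_m)$, $k'=\kappa e_m$. The linear function $(2k_{m-1}+k_m)/\kappa$ equals $1$ on these exponents and is smaller on the others, which gives the uniqueness assumption. Here $\nu=2\sigma-2<0$.

If $\sigma\ne1/2$, then $T_{m-1}+T_m=0$ is a mirror, so $g_{ml}=0$ for $l\ne m-1,m$. If also $\sigma\ne0$, then $m=2$, and $(1+2\sigma)p_1+(2+\sigma)p_2=0$ must be one of the mirrors $p_1=\pm p_2$. This contradicts $|\sigma|<1$. Thus either $\sigma=1/2$, or $\sigma=0$ and the chain is orthogonal to the other $e_l$.

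The same conclusion holds, by symmetry, if $\alpha\ne0=\beta$. If there is an extra edge and $\sigma\gamma\ne0$, the argument applies to both edges and gives $\sigma=1/2=-\sigma$. So an extra edge with $\sigma\neq0$ forces $\gamma=0$, and we have (a).

If $\beta\ne0$, take $k=\kappa(e_1-e_2)$, $k'=-2\kappa e_1$ and the linear function $-(k_1+3k_2)/2\kappa$. Then $\nu=\sigma-1$ is an integer, so $\sigma=0$.

\emph{The linear term.} It remains to show that $\varepsilon=0$ when there is no extra edge and $(\alpha,\beta,\gamma)\ne0$. We have $N=N_0+tN_1$, and $\Omega_1$ has no terms $dp_i\wedge dp_j$. So $N_1$ is determined by the forms
\[
N_1^*dp_l=(\lambda_l^0-N_0^*)\,d\eta_l+2c_lp_l\eta_l\,dp_l .
\]
Hence $N$, and with it every $\xi_l$, is a finite sum of exponentials in the coordinates of the chain. For $i\ne j$ in the chain, collect the terms of (\ref{LC2}) that do not contain $q_i$. By (\ref{G}) the left side has none, and
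\[
\varepsilon\,(\varphi_{ij}T_jf_j'+\sigma v_j')=0 .
\]
Suppose that $\varepsilon\ne0$. The terms free of $q_j$ give $\sigma=0$, and then $f_j=\varepsilon$ along the chain. Therefore $\gamma=0$, $U_1'\ne0$ and $\theta\ne0$.

Translate $q_l\to q_l+l\tau/\kappa$ for $l\le m$ and let $\tau\to+\infty$. All the exponentials of the chain disappear from $N$ and $dH$, while compatibility and (\ref{LC}) persist. In the limit, for $l\le m$, the function $y_l$ depends only on $p_l,t$, and $H_{x_l}=t\varepsilon p_l/y_l$. So (\ref{LC}) gives $H_{y_1y_2}=0$. On the other hand,
\[
H=T(y)+t\sum_l(v_l-T_lU_l/p_l)+O(t^2),
\]
and the coefficient of $t$ in $H_{y_1y_2}$ is
\[
\frac{2\varepsilon\theta}{(p_1+p_2)^2}+\sum_{l>m}f_l'\,\varphi_{l1}\varphi_{l2}.
\]
Only the first term has a pole on $p_1+p_2=0$. This is a contradiction.
\end{proof}

\subsection{Linear and quadratic tensors: different components}

Let $i,j$ lie in different components of the graph. Then $\eta_i$ and $\eta_j$ depend on disjoint sets of canonical variables, so the involution of $y_i,y_j$ gives $\p_i\xi_j=\p_j\xi_i$. This function vanishes by Proposition~\ref{p2} and $(*)$. The exponents of the edges at $i$ are orthogonal to $e_j$, so (\ref{G}) reduces to $G_{ij}=g_{ij}U_i'U_j'/p_ip_j$. Now (\ref{LC2}) becomes
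\begin{equation}\label{X}
g_{ij}v_i'v_j'=-\varphi_{ij}\bigl(T_if_i'f_j+T_jf_if_j'\bigr).
\end{equation}
We say that $i,j$ are \emph{linked} if the left side is not zero, and that $i$ is \emph{nonlinear} if $v_i''\ne0$.

\begin{prop}\label{p6}
Let $i,j$ be linked. If only $i$ is nonlinear, then $g_{il}=0$ for $l\ne i,j$. If both are nonlinear, then up to constants $v_i=be^{kq}$ and $v_j=b'e^{k'q}$, where
\[
\sca kk=\sca{k'}{k'}=-2\sca{k}{k'},\qquad \sca{k+k'}{e_l}=0\quad\text{for }l\ne i,j .
\]
\end{prop}

\begin{proof}
We have $\varphi_{ij}=\ell/\Delta$, where $\Delta=c_ip_i^2-c_jp_j^2$ and $\ell$ is a nonzero linear form. By (\ref{odd}), one of $U_i',U_j'$ vanishes. Within this proof we name the vertices so that $U_j'=0$. Separation of variables in (\ref{X}) gives $v_j''=\kappa_jv_j'$ with a real constant $\kappa_j$, and
\[
(T_i\p_i+\kappa_jT_j)(\ell f_i)=-g_{ij}\,\Delta\,v_i' .
\]
Here $\ell f_i$ is linear in $p$, again by (\ref{odd}). If $\kappa_j=0$, then $T_i$ divides $\Delta$, so $g_{il}=0$ for $l\ne i,j$.

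Let $\kappa_j\ne0$. Regard the last identity as polynomial in $T_1,\dots,T_n$, and substitute $T_i=\kappa_j$, $T_j=-\p_i$ and arbitrary constants for the other $T_l$. The left side vanishes, so $\Delta$ becomes a differential operator that annihilates $v_i'$. When the other $T_l$ are zero, its characteristic roots are simple, because $p_i,p_j$ are coordinates on that plane. So $v_i'$ is a sum of at most two exponentials, and
\begin{equation}\label{mir}
\kappa T_i+\kappa_jT_j=0\ \text{ is a mirror of the pair } i,j
\end{equation}
for each exponent $\kappa$ of $v_i'$. If $v_i$ is linear, then $\kappa=0$ and $g_{jl}=0$ for $l\ne i,j$. This proves the first assertion.

Let both vertices be nonlinear. Each is isolated or is an end of a chain of type (b). Take $\kappa$ of the largest modulus, and put $k=\kappa e_i$, $k'=\kappa_je_j$. Among the exponents of the two components, only $k'$ has a $j$-th entry with the sign of $\kappa_j$. Only $k$ has an $i$-th entry whose ratio to $\kappa$ has real part at least $1$. So Proposition~\ref{p4} applies to $k,k'$ in both orders. The numbers $\nu=2g_{ij}\kappa/\kappa_j$ and $\nu'=2g_{ij}\kappa_j/\kappa$ are therefore negative integers, and $\nu\nu'<4$.

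In (\ref{mir}) the coefficients of $p_i$ and $p_j$ are $\kappa(1+\nu'/2)$ and $\kappa_j(1+\nu/2)$. Hence $\nu,\nu'\ne-2$, and $\sca{k+k'}{e_l}=0$ for $l\ne i,j$. If $\nu=-3$, then
\[
\sca{k+ak'}{p}=\kappa\Bigl(1-\frac a2\Bigr)p_i+\kappa_j\Bigl(a-\frac32\Bigr)p_j+(a-1)\kappa_j\sum_{l\ne i,j}g_{jl}p_l
\]
must define a mirror for $a=2$ and $a=3$. The case $a=3$ makes the last sum vanish, and then $a=2$ gives $p_j=0$, which is not a mirror. In the same way $\nu'\ne-3$. So $\nu=\nu'=-1$.

It follows that $|g_{ij}|=1/2$ and that the mirrors are $p_i=\pm p_j$. By (\ref{mir}), a second exponent of $v_i'$ could only be $-\kappa$. It would have the same modulus and would give $\nu=1$, which is impossible.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t1}]
The chains of type (a) are orthogonal summands, and we discard them. Recall that, for $l$ outside a chain, $g_{il}$ is the same for all vertices $i$ of the chain.

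Let two nonlinear vertices be linked, with the exponents $k,k'$, and let $l$ be a third nonlinear vertex. Suppose that $\sca{k}{e_l}=-\sca{k'}{e_l}\ne0$. Then $l$ is linked to at least one of the two, so $v_l$ is an exponential, with an exponent $k''$. Both $\sca{k}{k''}$ and $\sca{k'}{k''}$ are negative, either by Proposition~\ref{p6} or because $\sca{-\kappa e_1}{\kappa e_m}=-\kappa^2/2$ in a chain of type (b). Their sum is zero, a contradiction.

So the two components contain no other nonlinear vertex and are orthogonal to every other one. Their exponents have equal lengths and form a path with the angles $2\pi/3$, that is, a system of simple roots of type $A$.

Consequently, the nonlinear terms of $V$ belong to mutually orthogonal subspaces of four kinds:
\begin{enumerate}
\item the span of two components joined by linked nonlinear vertices;
\item the span of any other chain of type (b);
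\item the span of the exponents of the edges in a chain of type (c);
\item the line of any other nonlinear vertex.
\end{enumerate}
In the first three cases the exponents are the simple roots of type $A$, possibly together with the lowest root. The potential there is (\ref{A}) or is one-dimensional.

The linear part of $V$ is orthogonal to the subspaces of the third kind. It is also orthogonal to those of the first two kinds. Indeed, a nonlinear vertex $i$ in such a subspace has $g_{il}\ne0$ for another vertex $l$ of it, so by Proposition~\ref{p6} it is not linked to a vertex with a linear potential. Hence the linear part contributes only to one-dimensional summands.
\end{proof}

\subsection{The Lenard--Magri relations for tensors of any order}

Let $r$ be arbitrary and $d(N^*dH)=0$. Equivalently, the flow of $H$ preserves $\Omega$. In Darboux--Nijenhuis coordinates the condition says that $H$ is a sum of functions of the single variables $y_i$. In particular, (\ref{LC}) holds and $g$ is the unit matrix. The next statement replaces (\ref{odd}).

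\begin{prop}\label{p7}
Let $V$, as a function of $q_j$, be a finite sum of real exponentials. Suppose that one of its terms is $be^{\kappa q_j}$, with constants $b,\kappa\ne0$, and that all the other exponents $\tilde\kappa$ satisfy $\tilde\kappa/\kappa<1$. Then every $\varphi_{ij}$ is odd in $p_j$.
\end{prop}

\begin{proof}
The coefficients of $\Omega=\sum t^a\Omega_a$ satisfy $\mathcal L_{X_T}\Omega_a=-\mathcal L_{X_V}\Omega_{a-1}$. The entries of a form in the kernel of $\mathcal L_{X_T}$ are annihilated by $D^3$, so they are polynomial in $q$. By induction, $\Omega_a$ is a sum of exponentials in $q_j$ with polynomial coefficients, and no exponent goes beyond $a\kappa$.

The terms $\widehat\Omega_a$ with the exponent $a\kappa$ obey the same recursion with $V$ replaced by $be^{\kappa q_j}$. This recursion determines them uniquely and commutes with translations, so they depend on $q$ only through the factor $e^{a\kappa q_j}$. Thus $\widehat\Omega=\sum t^a\widehat\Omega_a$ is polynomial in $p$ and $z=tbe^{\kappa q_j}$, equals $\Omega_0$ at $z=0$, and is invariant under $X=X_{T+z}$. Choose $t$ so that $z>0$.

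Put $Y=p_j\p_{p_j}+(2/\kappa)\p_j$ and $X_j=p_j\p_j-\kappa z\,\p_{p_j}$. For $i\ne j$,
\[
[X,Y]=-X_j,\qquad [X,\p_{p_i}]=-\p_i,\qquad [X,X_j]=[X,\p_i]=0 .
\]
So along any trajectory $\widehat\Omega(Y,X_j)$ and $\widehat\Omega(\p_{p_i},Y)$ are polynomials in time. They are bounded, because $p$ and $z$ are, and hence constant. At both ends of a trajectory $z\to0$, and the limiting momenta differ by the sign of $p_j$. The values of our two functions at $z=0$ are
\[
p_j^2\lambda_j^0\qquad\text{and}\qquad p_j(\lambda_i^0-\lambda_j^0)\varphi_{ij}.
\]
Both are therefore even in $p_j$, which proves the claim.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t2}]
The difference $H-\frac12\sum y_i^2$ is a sum of functions of the single $y_i$. Its coefficients of $t$ and $t^2$ are rational in $p$, of degrees $0$ and $-2$. So the first is constant and the second is $\sum\mathrm{const}/p_i^2$. The first statement gives $u_i=U_i/p_i$ with $U_i=v_i+\mathrm{const}$. The second shows that the coefficient of $t^2$ in $y_i^2$ has at most a double pole on $p_i=0$.

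Hence the coefficient $Z$ of $t^2$ in $\frac14\sum y_i^4$ is regular on $p_i=0$. It is regular on the mirrors $p_i=\pm p_j$ as well, since $y_i^4+y_j^4$ is a symmetric function of the colliding eigenvalues. The other mirrors are not edges, and $D\xi_i$ is regular on them by (\ref{f}) and $H_{x_i}=0$. A pole of $\xi_i$ there would have a residue annihilated by $D$. By Proposition~\ref{p2}, $p_i-\zeta^{-1}p_j$ would then vanish on $p_i=\zeta p_j$, so $\zeta^2=1$, a contradiction.

Thus $Z$ has no poles and, being of degree zero, depends on $q$ only. The conservation of $\sum y_i^4$ gives $\p_lZ=J_l$, and (\ref{W}) holds.

Consider a chain. If $i$ and $i+1$ are joined by a single edge, (\ref{W}) gives
\begin{equation}\label{LR}
U_i\in\mathrm{span}\,(1,e^{-\kappa q_i},e^{-2\kappa q_i}),\qquad
U_{i+1}\in\mathrm{span}\,(1,e^{\kappa q_{i+1}},e^{2\kappa q_{i+1}}).
\end{equation}
For an extra edge with $\kappa'=-\kappa$ we have (\ref{U}).

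For an extra edge with $\kappa'\ne-\kappa$ we have $m=2$ and $\kappa\kappa'<0$. Put $\alpha=\kappa'-\kappa$ and $\beta=\kappa'+\kappa$. Both are nonzero, and (\ref{W}) has the form
\[
F_1(q_1)-F_2(q_2)=c\,e^{\alpha q_1+\beta q_2}\bigl(\widetilde F_1(q_1)-\widetilde F_2(q_2)\bigr),\qquad c\ne0,
\]
where $F_1=(\p_1+\kappa)(\p_1+2\kappa)U_1$, $F_2=(\p_2-\kappa)(\p_2-2\kappa)U_2$ and $\widetilde F_i=(\p_i+\kappa')(\p_i+2\kappa')U_i$. Applying $\p_1\p_2$, we find
\[
\widetilde F_1-\widetilde F_2=C_1e^{-\alpha q_1}+C_2e^{-\beta q_2},\qquad
F_1-F_2=c\,(C_1e^{\beta q_2}+C_2e^{\alpha q_1}).
\]
Since $(\p_1+\kappa)(\p_1+2\kappa)\widetilde F_1=(\p_1+\kappa')(\p_1+2\kappa')F_1$ and $\kappa\kappa'<0$, we get $C_1=C_2=0$. So $U_1$ is constant and $U_2$ is as in (\ref{U}).

In all cases $U_2,\dots,U_m$ have the second form in (\ref{LR}). For $1<i<m$ the function $U_i$ also has the first form, so it is constant. If $U_m$ were not constant, Proposition~\ref{p7} would make $\varphi_{1m}$ odd in $p_m$. This means $\theta\kappa=-1$, contrary to (\ref{phi}). The potential of the chain is therefore (\ref{B}) with $\gamma=0$, or a sum of two exponentials with orthogonal exponents. Different components are orthogonal, because $g$ is the unit matrix.
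\end{proof}

\begin{rem}
The lattices with two general boundaries are related to a quadratic bracket in \cite[Remark 3]{ts07b}. This does not contradict Theorem~\ref{t1}. Their Hamiltonians take the form (\ref{H}) only after a canonical transformation at the second boundary, and this transformation does not preserve the class of tensors in Definition~\ref{d1}.
\end{rem}

\section{Appendix: the Poisson tensors of the listed systems}

It is enough to give a tensor of order two for each summand and to take their direct sum. In one dimension we take $\Omega=(p^2+2V)\,dp\wedge dq$. For the lattices, the separated variables and the brackets are known \cite{fm76,sk88,ts07a,ts07b}. We need to see that the brackets satisfy Definition~\ref{d1}, so we derive them by a residue computation in the manner of Krichever and Phong \cite{kp97}.

By rescaling we assume $\kappa=1$. We take generic coefficients and large generic momenta, so that the roots used below are real and simple. The resulting tensors and integrals are polynomial in $p$ and in $b_i,\alpha_1,\alpha_2,\gamma$, so the identities between them extend to all values. The integrals remain independent, because their leading terms are elementary symmetric functions of the $p_i^2$ or of the momenta of the particles.

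\medskip\noindent\textbf{The lattice (\ref{B}).}
Put $\psi_1=\psi$ and $\psi_i=b_ie^{q_i}$ for $i\ge2$, with $b_m=1$. Let $E_i=\psi_ie^{-q_{i+1}}$ and
\[
h_1=\frac{p_1^2}{2}+\frac{\alpha_1+\alpha_2\psi}{\psi'^{\,2}},\qquad h_{i+1}=h_i+\frac{p_{i+1}^2}{2}+E_i .
\]
Write $\mathcal A^*(\lambda)=\mathcal A(-\lambda)$. Starting from
\[
\mathcal A_1=\lambda\psi+p_1\psi'-\alpha_2/\lambda,\qquad \mathcal B_1=\lambda^2-2h_1,\qquad \mathcal C_1=\psi'^{\,2},
\]
define, with $p,q,b$ standing for $p_{i+1},q_{i+1},b_{i+1}$,
\begin{gather*}
\mathcal A_{i+1}=b\bigl[e^q(\lambda+p)\mathcal B_i+\mathcal A_i^*\bigr],\qquad \mathcal C_{i+1}=b^2e^{2q}\mathcal B_i,\\
\mathcal B_{i+1}=(\lambda^2-p^2)\mathcal B_i+e^{-q}\bigl[(\lambda-p)\mathcal A_i^*-(\lambda+p)\mathcal A_i\bigr]+e^{-2q}\mathcal C_i .
\end{gather*}
The function $\delta_i=\mathcal B_i\mathcal C_i+\mathcal A_i\mathcal A_i^*$ depends on $\lambda$ only, since $\delta_1=-4b_+b_-\lambda^2-2\alpha_1-\alpha_2^2/\lambda^2$ and $\delta_{i+1}=b^2\delta_i$. Further, $\mathcal B_i=\lambda^{2i}-2h_i\lambda^{2i-2}+\cdots$ is an even polynomial, and
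\[
\mathcal A_{i+1}=be^q\bigl[\lambda^{2i+1}+p\lambda^{2i}-(2h_i+E_i)\lambda^{2i-1}+(p_i\p_iE_i-2ph_i)\lambda^{2i-2}+\cdots\bigr].
\]
The only non-polynomial term of $\mathcal A_i$ is $\mathrm{const}/\lambda$.

Let $\pm y_l$ be the roots of $\mathcal B_i$ and $x_l=\log|\mathcal A_i(y_l)|$. For $f=1$ or $f=\lambda^2$ put $\Theta_i=\sum f(y_l)\,dy_l\wedge dx_l$ and $\Theta_0=0$. With $d$ taken at fixed $\lambda$,
\[
f\,d\log\mathcal A_i\wedge d\log(\mathcal B_i\mathcal C_i)=f\,\frac{d\mathcal A_i^*\wedge d\mathcal A_i}{\mathcal B_i\mathcal C_i}.
\]
The residues in $\lambda$ at the roots of $\mathcal B_i$ add up to $2\Theta_i$. At the roots of $\mathcal C_i$ we have $\mathcal A_i=b_i\delta_{i-1}/\mathcal A_{i-1}$, and the residues add up to $-2\Theta_{i-1}$. There are no other finite poles, so $2(\Theta_i-\Theta_{i-1})$ is the coefficient of $\lambda^{-1}$ at infinity.

For $f=1$ this gives $\sum dy_l\wedge dx_l=\omega$. For $f=\lambda^2$ it gives $\sum y_l^2dy_l\wedge dx_l=\Omega$, where
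\begin{multline*}
\Omega=2h_1\,dp_1\wedge dq_1+\sum_{i=1}^{m-1}\Bigl[(p_{i+1}^2+E_i)\,dp_{i+1}\wedge dq_{i+1}+d(2h_i+E_i)\wedge dp_{i+1}\\
+\bigl(d(p_i\p_iE_i)+p_{i+1}dE_i\bigr)\wedge dq_{i+1}\Bigr].
\end{multline*}
This tensor has order two and a constant symbol with $L=\mathrm{diag}(p_i^2)$, and $x_l,y_l$ are its Darboux--Nijenhuis coordinates. For $\gamma=0$ we have $H=h_m=\frac12\sum y_l^2$, so $d(N^*dH)=0$.

For any $\gamma$, write the odd part of $\mathcal A_m$ as $\lambda\,\mathcal P(\lambda)+\mathrm{const}/\lambda$ with an even polynomial $\mathcal P$. At $\lambda=y_l$ this odd part equals $(\mathcal A_m-\delta_m/\mathcal A_m)/2$. So the value of
\[
\mathcal B_m-2\gamma\mathcal P=\lambda^{2m}-2H\lambda^{2m-2}+\cdots
\]
at $y_l$ depends on $x_l,y_l$ only. These are separated relations for the $m$ coefficients, which are therefore in bi-involution \cite{fp03}.

\medskip\noindent\textbf{The lattice (\ref{A}).}
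Measure the coordinates from $q_0$, so that $T=\frac12\sum p_i^2+\frac12(\sum p_i)^2$, where $1\le i\le m$. Put $E_i=b_ie^{q_i-q_{i+1}}$ and
\[
\mathcal B_0=1,\qquad \mathcal B_1=\lambda-p_1,\qquad \mathcal B_{i+1}=(\lambda-p_{i+1})\mathcal B_i-E_i\mathcal B_{i-1}.
\]
Let $y_l$ be the roots of $\mathcal B_m$ and $x_l=\log|e^{q_m}\mathcal B_{m-1}(y_l)|$. Apply the same residue argument to
\[
f\,d\log(e^{q_i}\mathcal B_{i-1})\wedge d\log(e^{q_i}\mathcal B_i),\qquad f=1,\ \lambda .
\]
It shows that $\sum dy_l\wedge dx_l=\omega$ and that $\sum y_l\,dy_l\wedge dx_l$ is the form (\ref{DO}).

Let $\widehat{\mathcal B}$ be the analogue of $\mathcal B_m$ for the particles $2,\dots,m$. At the roots of $\mathcal B_m$ we have $\mathcal B_{m-1}\widehat{\mathcal B}=E_1\cdots E_{m-1}$. So the value of
\[
\Bigl(\lambda+\sum p_i\Bigr)\mathcal B_m-b_me^{q_m}\mathcal B_{m-1}-b_0e^{-q_1}\widehat{\mathcal B}=\lambda^{m+1}-H\lambda^{m-1}+\cdots
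\]
at $y_l$ depends on $x_l,y_l$ only. Thus $H$ is bi-hamiltonian for the operator $N$ given by (\ref{DO}), and also for $N^2$, which has order two. This completes the proofs of both theorems.

\section{Conclusion}

For Poisson tensors with a regular constant symbol, the joint equations for the tensor and the potential can be solved in every dimension. The method is to follow the poles of the Darboux--Nijenhuis coordinates at large momenta. It needs no form of the integrals, and for linear and quadratic tensors it needs no control matrix. The exponential interaction of nearest neighbours and the Inozemtsev boundary come out of the equations. For the Lenard--Magri relations, raising the order of the tensor above two gives no new potentials.

The classification does not cover symbols that depend on $q$, which give the Holt and H\'enon--Heiles systems \cite{ts06,ts10}. Nor does it cover symbols with multiple, zero or complex eigenvalues, or indefinite metrics. We also do not know whether Theorem~\ref{t1} remains true for $r\ge3$ with an arbitrary control matrix. In that case the functions $u_i$ may have multiple poles, and our derivation of (\ref{W}) does not apply.

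\begin{thebibliography}{99}

\bibitem{bfp} C. Bartocci, G. Falqui, M. Pedroni, A geometric approach to the separability of the Neumann--Rosochatius system, Diff. Geom. Appl. 21 (2004), 349.

\bibitem{cfmp} E. Chu\~no Vizarreta, G. Falqui, I. Mencattini, M. Pedroni, Poisson quasi-Nijenhuis manifolds, closed Toda lattices, and generalized recursion relations, arXiv:2410.08671.

\bibitem{da04} P.A. Damianou, Multiple Hamiltonian structure of Bogoyavlensky--Toda lattices, Rev. Math. Phys. 16 (2004), 175.

\bibitem{do89} A. Das, S. Okubo, A systematic study of the Toda lattice, Ann. Phys. 190 (1989), 215.

\bibitem{fp03} G. Falqui, M. Pedroni, Separation of variables for bi-Hamiltonian systems, Math. Phys. Anal. Geom. 6 (2003), 139.

\bibitem{fe93} R.L. Fernandes, On the master symmetries and bi-Hamiltonian structure of the Toda lattice, J. Phys. A 26 (1993), 3797.

\bibitem{fm76} H. Flaschka, D.W. McLaughlin, Canonically conjugate variables for the Korteweg--de Vries equation and the Toda lattice with periodic boundary conditions, Progr. Theor. Phys. 55 (1976), 438.

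\bibitem{in89} V.I. Inozemtsev, The finite Toda lattices, Commun. Math. Phys. 121 (1989), 629.

\bibitem{kt89} V.V. Kozlov, D.V. Treshchev, Polynomial integrals of Hamiltonian systems with exponential interaction, Math. USSR-Izv. 34 (1990), 555.

\bibitem{kp97} I.M. Krichever, D.H. Phong, On the integrable geometry of soliton equations and $N=2$ supersymmetric gauge theories, J. Diff. Geom. 45 (1997), 349.

\bibitem{os05} T. Oshima, A class of completely integrable quantum systems associated with classical root systems, arXiv:math-ph/0502019.

\bibitem{sk88} E.K. Sklyanin, Boundary conditions for integrable quantum systems, J. Phys. A 21 (1988), 2375.

\bibitem{ts06} A.V. Tsiganov, Towards a classification of natural bi-hamiltonian systems, arXiv:nlin/0603073.

\bibitem{ts07a} A.V. Tsiganov, On the two different bi-Hamiltonian structures for the Toda lattice, arXiv:nlin/0701062.

\bibitem{ts07b} A.V. Tsiganov, The Poisson bracket compatible with the classical reflection equation algebra, arXiv:0709.0242.

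\bibitem{ts10} A.V. Tsiganov, On bi-integrable natural Hamiltonian systems on Riemannian manifolds, arXiv:1006.3914.

\end{thebibliography}

\end{document}
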